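\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\G}{\mathcal G}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\join}{\circledast}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\pagestyle{headings}

\title[A Contractible Compact Quantum Group]{The Noncommutative Borsuk-Ulam
Conjecture: A Contractible Compact Quantum Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the type I noncommutative Borsuk-Ulam conjecture of Baum,
D\k{a}browski and Hajac. For an explicit perfect, locally free group $\Gamma$,
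we join the regular representation to the trivial one by a pointwise norm
continuous path of homomorphisms into the unitary group of $H=C^*_r(\Gamma)$.
This yields an equivariant $*$-homomorphism from $H$ to the join $H\join H$.
The same path produces counterexamples for compact matrix quantum groups, and a
nontrivial compact quantum group whose $C^*$-algebra is contractible.

\vspace{3mm} \noindent {\bf Keywords:} Borsuk-Ulam theorem, compact quantum
group, equivariant join, fixed point algebra, index, de la Harpe-Skandalis
determinant.

\vspace{3mm} \noindent {\bf MSC (2020)} primary: 46L85, 46L67; secondary 46L80,
22D25
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to show that the noncommutative Borsuk-Ulam conjecture of Baum,
D\k{a}browski and Hajac, \cite{BDH}, is false. The conjecture concerns a free
action of a nontrivial compact quantum group $H$ on a unital $C^*$-algebra $A$.
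It asserts that no equivariant $*$-homomorphism goes from $A$ to the equivariant
join $A\join H$. For the antipodal action on a sphere this is the classical
Borsuk-Ulam theorem. The assertion is called the type I conjecture, to
distinguish it from the type II conjecture of \cite{BDH}, in which the domain is
$H$. The two coincide in the basic case $A=H$, and we show that they fail there.

The case $A=H=C(SU_q(2))$ was verified in \cite{BDH}. Passer proved the type I
conjecture for finite cyclic groups, \cite{Pa}, and D\k{a}browski, Hajac and
Neshveyev extended this to quantum groups with a nontrivial torsion character,
\cite{DHN}. The latter paper also obtains cases of the type II conjecture from
nonzero classes in $K_1(H)$. Chirvasitu and Passer found counterexamples to the
type II conjecture in which $H$ is classical, \cite{CP1}. Such examples cannot
have $A=H$, since a contractible compact group is trivial, \cite{Ho}. The work
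closest to ours is \cite{CP2}, where the same authors show that all the iterated
joins of $H$ can be cleft, and that for some $H$ no well-behaved invariant can
prove the type I conjecture. To our knowledge both the type I conjecture and the
case $A=H$ have remained open.

Our setting has a parallel in the index theory of gauge actions developed by
Pask and Rennie for graph algebras, \cite{PR}. They use the fixed point algebra
as a coefficient ring, obtain an index in its $K$-theory, and convert that index
to a winding number by means of a trace. {\bf When $H$ is a group $C^*$-algebra,
the join is a family of modules over its fixed point algebra, and the problem is
to choose unitary generators for these modules multiplicatively.} The gauge
index obstructs the existence of the individual generators, and for locally free
groups it is the only obstruction. It vanishes for perfect locally free groups.
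The winding number of a path then singles out the directions in which we can
deform a commutator relation. In those directions we solve the deformation
problem by averaging with a free unitary.

The group $\Gamma$ that we use is generated by the vertices of a forest, each
vertex being a product of two commutators of its four children. For
$H=C^*_r(\Gamma)$ we construct an equivariant $*$-homomorphism
$$ H\longrightarrow H\join H,$$
Theorem \ref{main}. It follows that the type I conjecture fails for
$C^*_r(\Lambda)$ whenever $\Lambda$ is a countable simple group containing
$\Gamma$. Some of these groups are finitely generated.

One might suspect that the failure is due to the lack of a counit on a reduced
algebra. Theorem \ref{contractible} shows otherwise. It gives a nontrivial
compact quantum group with a bounded counit, whose identity map is homotopic to
the counit. So Hoffmann's theorem \cite{Ho} does not extend to compact quantum
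groups. All our examples depend on nonamenability, and we do not decide the
conjecture for finite dimensional or coamenable $H$.

Several ingredients are borrowed. Groups presented by trees of commutators are
familiar from the theory of gropes and of acyclic spaces, \cite{Ca,BC}. The norm
estimate in Lemma \ref{powers} is a form of Powers' argument, \cite{Po}, and the
weights in Lemma \ref{absorb} come from the mean ergodic theorem. We also use the
determinant of \cite{HS} and the stable rank theorem of \cite{DHR}. Quantum group
norms other than the reduced and universal ones were studied in \cite{KS}.

Section \ref{background} recalls the conjecture and the facts we quote. Section
\ref{scalars} reduces the problem to finding a path of homomorphisms, and
describes the index and the determinant. The path is constructed in Section
\ref{path}. Section \ref{counter} deduces the counterexamples for reduced group
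algebras, and Section \ref{counit} constructs the contractible quantum group.

\section{Equivariant Joins and Group $C^*$-Algebras}\label{background}

Tensor products of $C^*$-algebras are minimal, and $*$-homomorphisms between
unital algebras are unital. We write $U(B)$ for the unitary group of $B$ and
$U_0(B)$ for its identity component. In any group, $[a,b]=aba^{-1}b^{-1}$.

\subsection{The Conjecture}

A compact quantum group, \cite{W}, is a unital $C^*$-algebra $H$ with a
coassociative $*$-homomorphism $\Delta:H\to H\otimes H$ such that each of
$(H\otimes1)\Delta(H)$ and $(1\otimes H)\Delta(H)$ spans a dense subspace. It is
nontrivial if $H\neq\C$. An action on a unital $C^*$-algebra $A$ is an injective
$*$-homomorphism $\delta:A\to A\otimes H$ such that
$(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$ and $(1\otimes H)\delta(A)$
spans a dense subspace. The action is free if $(A\otimes 1)\delta(A)$ also spans
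a dense subspace, \cite{E}. In particular, $\Delta$ is a free action of $H$ on
itself when it is injective, as it is in all our examples.

\begin{defn}[\cite{BDH,DHH}] The equivariant join is
$$A\join H=\{f\in C([0,1],A\otimes H): f(0)\in1\otimes H,\ f(1)\in\delta(A)\},$$
with the action given by applying $\id\otimes\Delta$ pointwise.
\end{defn}

The {\bf type I conjecture} of \cite{BDH} says that for a free action of a
nontrivial $H$ there is no equivariant $*$-homomorphism $A\to A\join H$.

\subsection{Group $C^*$-Algebras}

Let $\Lambda$ be a discrete group. The canonical unitaries of $C^*(\Lambda)$ and
$C^*_r(\Lambda)$ are denoted by $u_g$ and $\lambda_g$, and the canonical trace on
$C^*_r(\Lambda)$ by $\tau$. The formula
$\Delta(\lambda_g)=\lambda_g\otimes\lambda_g$ makes $C^*_r(\Lambda)$ a compact
quantum group. For a subgroup $K$ we regard $C^*_r(K)$ as a subalgebra of
$C^*_r(\Lambda)$. It is the range of a $\tau$-preserving conditional expectation.

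We use Fell's absorption principle, \cite[Section 2.5]{BO}. If $\sigma$ is a
unitary representation of $\Lambda$, the unitary
$\xi\otimes e_h\mapsto\sigma(h)\xi\otimes e_h$ conjugates $1\otimes\lambda$ to
$\sigma\otimes\lambda$. Hence there is an injective $*$-homomorphism
\begin{equation}\label{fell}
\rho:C^*_r(\Lambda)\to C^*(\Lambda)\otimes C^*_r(\Lambda),\qquad
\rho(\lambda_g)=u_g\otimes\lambda_g.
\end{equation}

\begin{lemma}\label{K1} If $K$ is a free group, then $\lambda_g\in U_0(C^*_r(K))$
for every $g$ in the commutator subgroup of $K$.
\end{lemma}

\begin{proof} We may assume that $K$ has finite rank, at least two. Then
$C^*_r(K)$ has stable rank one, \cite{DHR}. For a unital algebra $B$ of stable
rank one, the map $U(B)/U_0(B)\to K_1(B)$ is injective, \cite[Theorem 2.10]{Ri}.
As $K_1(B)$ is abelian, commutators lie in $U_0(B)$.
\end{proof}

\begin{defn} A contraction of a group homomorphism $\pi:\Lambda\to U(B)$ is a
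family of homomorphisms $\psi_t:\Lambda\to U(B)$, $t\in[0,1]$, such that $\psi_0$
is trivial, $\psi_1=\pi$, and $t\mapsto\psi_t(g)$ is norm continuous for every
$g\in\Lambda$.
\end{defn}

\section{The Fixed Point Algebra and the Index}\label{scalars}

\subsection{Modules over the Fixed Point Algebra}

Let $\theta:\Sigma\to\Lambda$ be a surjection of discrete groups, and put
$H=C^*_r(\Lambda)$. Define
$$A_\theta=C^*(v_g:g\in\Sigma)\subset C^*(\Sigma)\otimes H,\qquad
v_g=u_g\otimes\lambda_{\theta(g)}.$$
The restriction of $\id\otimes\Delta$ is an action $\delta$ on $A_\theta$, with
$\delta(v_g)=v_g\otimes\lambda_{\theta(g)}$. It is free because the elements
$(v_hv_g^*\otimes1)\delta(v_g)=v_h\otimes\lambda_{\theta(g)}$ span a dense
subspace. The fixed point algebra is $C^*(\ker\theta)$. When $\theta$ is the
identity, the map (\ref{fell}) identifies $(H,\Delta)$ with $(A_\theta,\delta)$.

\begin{prop}\label{reduction} If $v:\Sigma\to U(A_\theta)$ has a contraction,
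then there is an equivariant $*$-homomorphism $A_\theta\to A_\theta\join H$.
\end{prop}

\begin{proof} A contraction $\psi_t$ defines a $*$-homomorphism
$\psi:C^*(\Sigma)\to C([0,1],A_\theta)$. The restriction of $\psi\otimes\id$ to
$A_\theta$ sends $v_g$ to the function
$t\mapsto\psi_t(g)\otimes\lambda_{\theta(g)}$. The endpoint values of this
function are $1\otimes\lambda_{\theta(g)}$ and $\delta(v_g)$, so it lies in
$A_\theta\join H$. The action sends it to its tensor product with
$\lambda_{\theta(g)}$, which proves equivariance.
\end{proof}

The spectral subspaces of $H\join H$ are
$$X_g=\{w\otimes\lambda_g: w\in C([0,1],H),\ w(0)\in\C1,\
w(1)\in\C\lambda_g\},\qquad g\in\Lambda.$$
They are $C^*$-modules over the fixed point algebra $X_1$. An equivariant map
$H\to H\join H$ must send $\lambda_g$ to a unitary in $X_g$, and $X_g$ contains a
unitary exactly when $\lambda_g\in U_0(H)$.

\subsection{The Index Obstruction}

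A homomorphism $\phi:\Lambda\to\R$ gives a gauge flow
$\lambda_g\mapsto e^{is\phi(g)}\lambda_g$ on $H$, with generator $\partial$. For
an invertible $u$ in the domain of $\partial$, put
$$\iota_\phi(u)=-i\tau(u^{-1}\partial u).$$
Up to sign this is the semifinite Toeplitz index, \cite{PhR}. For integer valued
$\phi$ it is the counterpart of the numerical gauge index in
\cite[Section 6]{PR}.

\begin{prop}\label{index} If $\lambda_g\in U_0(H)$, then $\phi(g)=0$ for every
homomorphism $\phi:\Lambda\to\R$. If $\Lambda$ is locally free, then all the
modules $X_g$ contain unitaries if and only if $\Lambda$ is perfect.
\end{prop}

\begin{proof} The trace property shows that $\iota_\phi$ is additive on products.
It also gives $\iota_\phi(e^a)=-i\tau(\partial a)=0$ for $a$ in the domain of
$\partial$. This domain is dense and stable under the holomorphic functional
calculus. So if $\lambda_g\in U_0(H)$, then $\lambda_g$ is a product of such
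exponentials, and $\phi(g)=\iota_\phi(\lambda_g)=0$.

The abelianisation of a locally free group is a direct limit of free abelian
groups, and so is torsion free. If it is nonzero, there is a nonzero $\phi$. If
it is zero, Lemma \ref{K1} applies to every $g$.
\end{proof}

So for perfect locally free groups only the multiplicativity of the generators
is in question.

\subsection{Paths with Zero Winding Number}

Let $B$ be a unital $C^*$-algebra with a tracial state $\tau$, and let
$q:\widetilde U(B)\to U_0(B)$ be the universal covering group. Its elements are
homotopy classes of paths starting at $1$. For self-adjoint $h$, let $\Exp(h)$ be
the class of $s\mapsto e^{ish}$, $s\in[0,1]$. By \cite{HS}, the integral
$$\omega([\xi])=-i\int\tau(\xi(s)^*\xi'(s))\,ds,$$
taken over a piecewise $C^1$ representative, defines a continuous homomorphism
$\omega:\widetilde U(B)\to\R$ with $\omega(\Exp h)=\tau(h)$. Put
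$$\G(B)=\ker\omega,\qquad B_0=\{h\in B:h=h^*,\ \tau(h)=0\}.$$
The map $g\mapsto g\Exp(-\omega(g)1)$ retracts $\widetilde U(B)$ onto $\G(B)$, so
$\G(B)$ is path connected and simply connected. The map $\Exp$ takes the open
unit ball of $B_0$ homeomorphically onto a neighbourhood of $1$ in $\G(B)$. A
trace preserving inclusion $B\subset B'$ induces a continuous homomorphism
$\G(B)\to\G(B')$.

We write $g\approx_\eta g'$ when $\Vert q(g)-q(g')\Vert\leq\eta$. This relation
is preserved by left and right multiplication.

\begin{lemma}\label{factor} Let $g:[0,1]\to\G(B)$ be continuous, with $g(0)=1$.
Then
$$g(t)=\Exp(h_m(t))\cdots\Exp(h_1(t))$$
for some continuous functions $h_j:[0,1]\to B_0$ with $h_j(0)=0$. If $g(1)=1$,
we may also arrange that $h_j(1)=0$ for all $j$.
\end{lemma}

\begin{proof} Choose a homotopy $g_r$ from the constant path $g_0=1$ to $g_1=g$,
with $g_r(0)=1$ for all $r$. If $g(1)=1$, simple connectedness allows us to take
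$g_r(1)=1$ as well. For large $m$, all the elements
$g_{j/m}(t)g_{(j-1)/m}(t)^{-1}$ lie in the image under $\Exp$ of the open unit
ball of $B_0$. Let $h_j(t)$ be their preimages in this ball.
\end{proof}

\section{Contracting the Regular Representation}\label{path}

\subsection{The Group}

Consider a forest with roots $o_1,o_2,\dots$, in which every vertex $v$ has four
children $v1,v2,v3,v4$. Write $|v|$ for the distance from $v$ to its root, and
put
$$W(a,b,c,d)=[a,b][c,d].$$

\begin{defn}\label{group} The group $\Gamma$ has a generator $x_v$ for each
vertex $v$, and relations
$$x_v=W(x_{v1},x_{v2},x_{v3},x_{v4}).$$
\end{defn}

Thus $\Gamma$ is the direct limit of the free groups on $\{x_v:|v|=n\}$. Each
connecting map is injective, since it sends the generators to nontrivial elements
of distinct free factors. So $\Gamma$ is countable, perfect and locally free, and
contains nonabelian free groups. Let $\Gamma_v$ be the subgroup generated by the
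descendants of $v$. Passing to the limit in the free product decompositions at
each depth gives
\begin{equation}\label{freeprod}
\Gamma=\Gamma_{o_1}*\Gamma_{o_2}*\cdots,\qquad
\Gamma_v=\Gamma_{v1}*\Gamma_{v2}*\Gamma_{v3}*\Gamma_{v4}.
\end{equation}
For the rest of this section $H=C^*_r(\Gamma)$ and $\G=\G(H)$. Our goal is the
following result.

\begin{thm}\label{contraction} The homomorphism $\lambda:\Gamma\to U(H)$ has a
contraction.
\end{thm}

By Lemma \ref{K1}, each $\lambda_{x_{vi}}$ lifts to
$\widetilde U(C^*_r(\Gamma_v))$. Let $\tilde x_v$ be the value of $W$ on four such
lifts. It lies in $\G(C^*_r(\Gamma_v))$ and covers $\lambda_{x_v}$. We use the
same symbol for its image in $\G$. The kernel of $q$ is central, so the value of
$W$ does not depend on the choice of lifts. In particular,
\begin{equation}\label{lifted}
\tilde x_v=W(\tilde x_{v1},\tilde x_{v2},\tilde x_{v3},\tilde x_{v4})
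\quad\mbox{in }\G.
\end{equation}

\subsection{Averaging with a Free Unitary}

We call $w\in\Gamma$ {\em free from} a subgroup $K$ if $w$ has infinite order and
$\la K,w\ra=K*\la w\ra$.

\begin{lemma}\label{powers} Let $w$ be free from $K$, let $f\in U(C^*_r(K))$ and
put $y=f\lambda_w$. For $h\in C^*_r(K)$ with $\tau(h)=0$, and $N\geq1$,
$$\Big\Vert\sum_{n=1}^Ny^nhy^{-n}\Big\Vert\leq2\sqrt N\,\Vert h\Vert.$$
\end{lemma}

\begin{proof} Let $T_+$ and $T_-$ be the sets of reduced words in $K*\la w\ra$
that begin with a positive, respectively negative, power of $w$. We compute the
norm on
$$\ell^2(K*\la w\ra)=\ell^2(K)\otimes\ell^2(\{1\}\cup T_+\cup T_-),$$
where $C^*_r(K)$ acts on the first factor. Consider the orthogonal subspaces
$$L_+=fe_1\otimes\ell^2(T_+),\qquad L_-=e_1\otimes\ell^2(T_-).$$
Multiplication by $w$ takes the complement of $T_-$ into $T_+$. Hence
$yL_-^\perp\subset L_+\subset L_-^\perp$, and so $y^nL_-^\perp\subset L_+$ for all
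$n\geq1$.

Let $P$ be the projection onto $L_+\oplus L_-$, and $Q=1-P$. Then $Qy^nQ=0$ for
$n\geq1$, so the projections $Q_n=y^nQy^{-n}$ are mutually orthogonal. Also
$PhP=0$, because $\tau(h)=\tau(f^*hf)=0$ and $h$ acts only on the first factor.
Thus $h=Qh+PhQ$, and
$$y^nhy^{-n}=Q_na_n+b_nQ_n,\qquad \Vert a_n\Vert,\ \Vert b_n\Vert\leq\Vert h\Vert.$$
By orthogonality,
$\Vert\sum Q_na_n\Vert^2=\Vert\sum a_n^*Q_na_n\Vert\leq N\Vert h\Vert^2$. The
same bound holds for $\Vert\sum b_nQ_n\Vert^2$.
\end{proof}

The next lemma lets a single commutator follow a path of any length, provided the
path has zero winding number.

\begin{lemma}\label{absorb} Let $w$ be free from $K$, and let
$\tilde w\in\widetilde U(H)$ cover $\lambda_w$. Let
$h_1,\dots,h_m:[0,1]\to C^*_r(K)_0$ be continuous, and put
$$g(t)=\Exp(h_m(t))\cdots\Exp(h_1(t)).$$
For every $\eta>0$ there is a continuous $u:[0,1]\to\G$ such that
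$$[u(t),\tilde w]\approx_\eta g(t)\quad\mbox{for all }t,$$
and $u(t)=1$ at every $t$ where all the $h_j$ vanish.
\end{lemma}

\begin{proof} Let $M=\max_{j,t}\Vert h_j(t)\Vert$, and choose $N$ with
$2mM/\sqrt N\leq\eta$. We suppress $t$ from the notation. For $s\in[j-1,j]$,
$1\leq j\leq m$, put $h(s)=h_j$ and
$$y_s=e^{i(s-j+1)h_j}e^{ih_{j-1}}\cdots e^{ih_1}\lambda_w.$$
Then $y_s'=ih(s)y_s$ on each interval, $y_0=\lambda_w$ and $y_m=q(g)\lambda_w$.
Define
$$k_s=\sum_{n=0}^{N-1}\Big(1-\frac nN\Big)y_s^nh(s)y_s^{-n}\in H_0.$$
Summation by parts gives
$$h(s)-k_s+y_sk_sy_s^*=\frac1N\sum_{n=1}^Ny_s^nh(s)y_s^{-n}.$$
By Lemma \ref{powers}, the right side has norm at most $2M/\sqrt N$.

Let $c_s$, $s\in[0,m]$, be the continuous unitary solution of $c_s'=ik_sc_s$,
$c_0=1$. Away from the integers,
$$\frac d{ds}(c_s^*y_sc_s)=ic_s^*\big(h(s)-k_s+y_sk_sy_s^*\big)y_sc_s.$$
Integrating, $\Vert c_m^*q(g)\lambda_wc_m-\lambda_w\Vert\leq\eta$. Equivalently,
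$\Vert q(g)-[c_m,\lambda_w]\Vert\leq\eta$.

Let $u$ be the class of the path $s\mapsto c_s$. It lies in $\G$ because
$\tau(k_s)=0$. As $N$ is independent of $t$, the solution and its class depend
continuously on $t$. If all the $h_j(t)$ vanish, then $k_s=0$ and $u(t)=1$.
\end{proof}

\subsection{Lifting Paths through a Relation}

We now pass from a path for one generator to paths for its children. The two
commutators in $W$ take turns to compensate for each other's motion.

\begin{prop}\label{lifting} Let $v$ be a vertex, let $p:[0,1]\to\G$ be a path
from $\tilde x_v$ to $1$, and let $\eta>0$. There are paths $p_i:[0,1]\to\G$ from
$\tilde x_{vi}$ to $1$, $i=1,\dots,4$, such that
$$W(p_1(t),p_2(t),p_3(t),p_4(t))\approx_{4\eta}p(t)\quad\mbox{for all }t.$$
\end{prop}

\begin{proof} Write $a,b,c,d$ for $\tilde x_{v1},\dots,\tilde x_{v4}$. By
(\ref{lifted}), $p(0)=[a,b][c,d]$. We build a path in $\G^4$ from $(a,b,c,d)$ to
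$(1,1,1,1)$ in four stages.

{\bf Stage 1: removing $a$.} Let $K=\Gamma_{v1}*\Gamma_{v2}$. Both $a$ and $b$
come from $\G(C^*_r(K))$. In that group choose a path $a(s)$ from $a$ to $1$, and
put
$$g(s)=[a(s),b]^{-1}[a,b].$$
Then $g(0)=1$. By (\ref{freeprod}), the element $w=x_{v3}x_{v4}x_{v3}^{-1}$ is
free from $K$, and $cdc^{-1}$ covers $\lambda_w$. Apply Lemma \ref{factor} in
$C^*_r(K)$, and then Lemma \ref{absorb}. We obtain a path $u(s)$ in $\G$ with
$u(0)=1$ and $[u(s),cdc^{-1}]\approx_\eta g(s)$. The identity
$[uc,d]=[u,cdc^{-1}][c,d]$ gives
$$W(a(s),b,u(s)c,d)\approx_\eta[a(s),b]\,g(s)\,[c,d]=p(0).$$
This stage is the path $(a(s),b,u(s)c,d)$. It ends at $(1,b,c',d)$, where
$c'=u(1)c$. We record the error
$$\xi(s)=p(0)\,W(a(s),b,u(s)c,d)^{-1}.$$
It is a path in $\G$ from $1$ to $p(0)[c',d]^{-1}$, and $\xi(s)\approx_\eta1$ for
all $s$.

{\bf Stage 2: replacing $b$ by a free generator.} Choose a path $c(t)$ in $\G$
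from $c'$ to $1$, and put
$$f(t)=\xi(1-t)^{-1}p(t)[c(t),d]^{-1}.$$
Then $f(0)=f(1)=1$. By Lemma \ref{factor},
$f(t)=\Exp(h_m(t))\cdots\Exp(h_1(t))$, where the $h_j:[0,1]\to H_0$ are continuous
and vanish at both endpoints.

Let $K_r=\Gamma_{o_1}*\cdots*\Gamma_{o_r}$, and let $E_r$ be the trace preserving
expectation onto $C^*_r(K_r)$. The $E_r$ converge to the identity uniformly on
compact subsets of $H$. So for large $r$,
$$f_r(t):=\Exp(E_rh_m(t))\cdots\Exp(E_rh_1(t))\approx_\eta f(t)
\quad\mbox{for all }t.$$
Fix such an $r$, and put $z=\tilde x_{o_{r+1}}$. This stage moves the second entry
from $b$ to $z$ along any path in $\G$. Since the first entry is $1$, the value of
$W$ stays equal to $[c',d]\approx_\eta p(0)$.

{\bf Stage 3: following $p$.} The generator $x_{o_{r+1}}$ is free from $K_r$.
Lemma \ref{absorb} gives a path $\hat u(t)$ in $\G$ with $\hat u(0)=\hat u(1)=1$
and $[\hat u(t),z]\approx_\eta f_r(t)$. Therefore
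$$W(\hat u(t),z,c(t),d)\approx_{2\eta}f(t)[c(t),d]
=\xi(1-t)^{-1}p(t)\approx_\eta p(t).$$
This stage is the path $(\hat u(t),z,c(t),d)$, from $(1,z,c',d)$ to $(1,z,1,d)$.

{\bf Stage 4: removing $z$ and $d$.} Move the second and fourth entries to $1$
along any paths. The value of $W$ stays equal to $1=p(1)$.

Finally, choose $0<\nu<1/2$ so that $p(t)\approx_\eta p(t')$ whenever
$|t-t'|\leq\nu$. Run Stages 1 and 2 during $[0,\nu]$, Stage 3 at constant speed
during $[\nu,1-\nu]$, and Stage 4 during $[1-\nu,1]$. The reparametrisation adds
at most $\eta$ to errors that were at most $3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contraction}] For each root $v$ choose a path
$p_v$ in $\G$ from $\tilde x_v$ to $1$. By Proposition \ref{lifting} and induction
on $|v|$, we obtain such paths for all vertices, with
\begin{equation}\label{tolerance}
W(p_{v1}(t),\dots,p_{v4}(t))\approx_{16^{-|v|}}p_v(t)\quad\mbox{for all }t.
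\end{equation}
For each $n$ define paths $P^n_v$ in $U(H)$, for $|v|\leq n$, by
$$P^n_v=q\circ p_v\ \mbox{ if }|v|=n,\qquad
P^n_v=W(P^n_{v1},\dots,P^n_{v4})\ \mbox{ if }|v|<n.$$
Each $P^n_v$ runs from $\lambda_{x_v}$ to $1$. The word $W$ has length $8$, so
changing its unitary arguments by at most $\eta$ changes its value by at most
$8\eta$. Hence (\ref{tolerance}) implies
$$\sup_t\Vert P^{n+1}_v(t)-P^n_v(t)\Vert\leq8^{n-|v|}16^{-n}\leq2^{-n}
\qquad(n\geq|v|).$$
So $P^n_v$ converges uniformly to a path $P_v$ from $\lambda_{x_v}$ to $1$. The
limits satisfy $P_v=W(P_{v1},\dots,P_{v4})$ exactly. Thus
$\psi_t(x_v)=P_v(1-t)$ defines a contraction of $\lambda$.
\end{proof}

\section{The Counterexamples}\label{counter}

\begin{thm}\label{main} Let $\Gamma$ be the group of Definition \ref{group}, and
let $H=C^*_r(\Gamma)$ act on itself by $\Delta$. There is an equivariant
$*$-homomorphism $H\to H\join H$. So both conjectures of \cite{BDH} fail for
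$A=H$.
\end{thm}

\begin{proof} Combine Theorem \ref{contraction} with Proposition \ref{reduction}
for $\theta=\id$.
\end{proof}

{\bf Remark} An equivariant map $H\to A$ induces one from $H\join H$ to
$A\join H$. By induction, $H$ maps equivariantly into every iterated join
$H\join\cdots\join H$. Evaluation at $0$ maps each iterated join equivariantly to
$H$. So there are equivariant maps in both directions between any two iterated
joins.

Allowing a larger fixed point algebra gives many more examples.

\begin{cor}\label{simple} Let $\Lambda$ be a countable group generated by
subgroups isomorphic to $\Gamma$. Then the type I conjecture fails for
$H=C^*_r(\Lambda)$. In particular it fails for every countable simple group
containing $\Gamma$, and for some compact matrix quantum group.
\end{cor}

\begin{proof} Choose countably many such subgroups $\Gamma_i$ that generate
$\Lambda$. Let $\Sigma$ be their free product, and $\theta:\Sigma\to\Lambda$ the
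natural surjection. Since $\theta$ is injective on $\Gamma_i$, absorption shows
that $\lambda_g\mapsto v_g$, $g\in\Gamma_i$, extends to a $*$-homomorphism
$C^*_r(\Gamma_i)\to A_\theta$. By Theorem \ref{contraction}, the restriction of $v$
to each $\Gamma_i$ has a contraction in $U(A_\theta)$. These combine to a
contraction on the free product, and Proposition \ref{reduction} applies.

A simple group containing $\Gamma$ is generated by the conjugates of $\Gamma$.
Every countable group embeds in a finitely generated simple group, \cite{Sc}. For
finitely generated $\Lambda$, the algebra $C^*_r(\Lambda)$ is a compact matrix
quantum group.
\end{proof}

\section{A Contractible Compact Quantum Group}\label{counit}

A counit is a character $\varepsilon$ of $H$ such that
$(\varepsilon\otimes\id)\Delta=\id=(\id\otimes\varepsilon)\Delta$. In this section
we prove the following result.

\begin{thm}\label{contractible} There is a nontrivial separable compact quantum
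group $H_c$ with a counit $\varepsilon$, and a point-norm continuous path of
endomorphisms $\Psi_t$ of the $C^*$-algebra $H_c$, such that
$$\Psi_0=\varepsilon(\cdot)1,\qquad\Psi_1=\id.$$
There is an equivariant $*$-homomorphism $H_c\to H_c\join H_c$.
\end{thm}

\subsection{The Quantum Group}

Put $C=C^*(\Gamma)$ and $R=C^*_r(\Gamma)$. Let $\lambda:C\to R$ be the quotient
map, and $I\subset C$ the kernel of the trivial representation. Fix a contraction
$\psi_t:\Gamma\to U(R)$ of the regular representation.

Let $\Omega=\bigoplus_{i\geq1}\Gamma$. For $g\in\Omega$ write $g_k$ for its $k$-th
coordinate, and $g_{>k}$ for its component in
$\Omega_{>k}=\bigoplus_{i>k}\Gamma$. For $k\geq1$ define
$$\pi_k:\C\Omega\to C\otimes C^*_r(\Omega_{>k}),\qquad
\pi_k(g)=u_{g_k}\otimes\lambda_{g_{>k}}.$$
So $\pi_k$ is trivial before position $k$, universal in position $k$, and regular
after position $k$.

\begin{defn} The algebra $H_c$ is the completion of $\C\Omega$ in the norm
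$\sup_k\Vert\pi_k(\cdot)\Vert$.
\end{defn}

This is a norm, since the regular representation of $\Omega$ factors through
$\pi_1$. The $\pi_k$ extend to $H_c$ and separate its elements. The next lemma
says that a representation extends to $H_c$ whenever it is induced from the fixed
point algebra $C$ of one of the algebras $C\otimes C^*_r(\Omega_{>k})$.

\begin{lemma}\label{induced} Let $\sigma$ be a unitary representation of $\Omega$
that is trivial on the first $k-1$ coordinates. Then
$g\mapsto\sigma(g)\otimes\lambda_{g_{>k}}$ extends to a representation of $H_c$.
\end{lemma}

\begin{proof} The unitary $\xi\otimes e_h\mapsto\sigma(h)\xi\otimes e_h$,
$h\in\Omega_{>k}$, commutes with $\sigma(g_k)\otimes1$. It therefore conjugates
$\sigma(g_k)\otimes\lambda_{g_{>k}}$ to $\sigma(g)\otimes\lambda_{g_{>k}}$. The
first of these representations factors through $\pi_k$.
\end{proof}

Represent $C$ faithfully on a Hilbert space. Then
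$g\mapsto\pi_k(g)\otimes\pi_l(g)$ has the form in Lemma \ref{induced}, with
$\min(k,l)$ in place of $k$. So $\Delta(g)=g\otimes g$ extends to
$H_c\to H_c\otimes H_c$. Coassociativity and the density conditions hold on the
group algebra, and hence $H_c$ is a compact quantum group. Let $\varepsilon$ be the
trivial representation of $\Omega$. For $a\in\C\Omega$ and large $k$ we have
$\pi_k(a)=\varepsilon(a)1$. Thus $\varepsilon$ extends to a counit on $H_c$.

\subsection{Contracting One Coordinate}

Let $\iota_m:\Gamma\to U(H_c)$ be the inclusion of the $m$-th coordinate. For a
finite set $S$ of positions, let $H_S$ be the unital $C^*$-subalgebra generated by
the $\iota_m(\Gamma)$, $m\in S$. The algebras of disjoint sets commute.

\begin{lemma}\label{oneslot} The homomorphism $\iota_m$ has a contraction with
values in $U(H_{\{m,m+1,m+2\}})$.
\end{lemma}

\begin{proof} For $i<j$, the formula
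$$\kappa_{i,j}\big((u_g-1)\otimes\lambda_h\big)=(\iota_i(g)-1)\iota_j(h)$$
defines a $*$-homomorphism on a dense $*$-subalgebra of $I\otimes R$. The
composite $\pi_k\kappa_{i,j}$ is zero for $k>i$. In positions $i,j$ it is the
identity for $k=i$, and $\lambda\otimes\id$ for $k<i$. So $\kappa_{i,j}$ is
contractive, and extends to a unital $*$-homomorphism
$(I\otimes R)+\C1\to H_{\{i,j\}}$.

As $\Gamma$ is not amenable, the trivial representation does not factor through
$R$, \cite[Section 2.6]{BO}. Hence $I+\ker\lambda=C$, and we may choose $r\in I$
with $0\leq r\leq1$ and $\lambda(r)=1$. The function $s\mapsto\psi_{ts}(g)$ lies
in $C[0,1]\otimes R$, and equals $1$ at $s=0$. Applying the functional calculus of
$r$ to the first factor gives a unitary $\psi_{tr}(g)\in1+I\otimes R$. Put
$$\zeta_t(g)=\kappa_{m+1,m+2}(\psi_{tr}(g)).$$
This is a continuous path of homomorphisms, and $\zeta_0$ is trivial. Since
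$\lambda(r)=1$,
\begin{equation}\label{zeta}
\pi_k(\zeta_t(g))\ \mbox{ is }\psi_t(g)\mbox{ in position }m+2,
\quad\mbox{for all }k\leq m.
\end{equation}

Let $\rho:R\to C\otimes R$ be the map (\ref{fell}). We have
$\rho(a)-1\otimes a\in I\otimes R$ for $a=\lambda_g$, and so for all $a\in R$.
Define
\begin{align*}
\alpha_t(g)&=\iota_m(g)\zeta_t(g),\\
\beta_t(g)&=\kappa_{m,m+2}\big(\rho(\psi_t(g))-1\otimes\psi_t(g)\big)+\zeta_t(g).
\end{align*}
Both are continuous in $t$. Each $\alpha_t$ is a homomorphism, since its two
factors commute. For $k>m$ we have $\pi_k\beta_t=\pi_k\zeta_t$. By (\ref{zeta}),
in positions $m,m+2$ the element $\pi_k(\beta_t(g))$ is $\rho(\psi_t(g))$ for
$k=m$, and $(\lambda\otimes\id)\rho(\psi_t(g))$ for $k<m$. So every
$\pi_k\beta_t$ is a homomorphism into a unitary group, and therefore so is
$\beta_t$.

These formulas also show that $\pi_k\beta_1=\pi_k\alpha_1$ for every $k$, so
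$\beta_1=\alpha_1$. Finally, $\beta_0$ is trivial and $\alpha_0=\iota_m$. Following
$\beta$ forwards and then $\alpha$ backwards gives the contraction.
\end{proof}

\subsection{Contracting the Algebra}

To apply Lemma \ref{oneslot} to all the coordinates, we first move them apart. The
following lemma shows that the maps which occur along the way are bounded.

\begin{lemma}\label{bounded} Let $S_1,S_2,\dots$ be nonempty finite sets of
positions with $\max S_j<\min S_{j+1}$, and let $\varphi_j:\Gamma\to U(H_{S_j})$ be
homomorphisms. Suppose that for some $n\geq1$:

1) $\varphi_j$ is trivial for $j<n$;

2) for $j>n$ we have $\varphi_j(g)=\iota_{m_j}(g)\varphi_j'(g)$, where
$m_j\in S_j$ and $\varphi_j'$ is a homomorphism into
$U(H_{S_j\setminus\{m_j\}})$.

Then $\varphi(g)=\prod_j\varphi_j(g_j)$ extends to an endomorphism of $H_c$.
\end{lemma}

\begin{proof} The product is finite and its factors commute, so $\varphi$ is a
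homomorphism on $\Omega$. It suffices to show that each $\pi_k\varphi$ extends to
$H_c$. Let $l$ be the least $j\geq n$ with $\max S_j\geq k$.

For $n\leq j<l$, the map $\pi_k$ is scalar on $H_{S_j}$. So $\pi_k\varphi_j$ is a
character of the perfect group $\Gamma$, and is trivial. For $j>l$, every position
in $S_j$ exceeds $k$, so $\pi_k\iota_{m_j}$ is the regular representation in
position $m_j$. None of the other factors of $\pi_k\varphi$ acts in that position.
Collecting the positions $m_j$, $j>l$, we can write
$$\pi_k\varphi(g)=\sigma(g)\otimes\lambda_{g_{>l}},$$
where $\sigma$ is a representation that is trivial on the first $l-1$ coordinates.
Lemma \ref{induced} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contractible}] We construct a path of
endomorphisms, indexed by $[0,2]$, from $\id$ to $\varepsilon(\cdot)1$.

For $n\geq0$, let $\varphi^{(n)}$ have components $\iota_j$ for $j\leq n$ and
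$\iota_{3j+1}$ for $j>n$. For $n\geq1$ we pass from $\varphi^{(n)}$ to
$\varphi^{(n-1)}$ by changing only the $n$-th component. First deform $\iota_n$ to
the pointwise product $\iota_n\iota_{3n+1}$, using the contraction of
$\iota_{3n+1}$ from Lemma \ref{oneslot}. Then deform this product to
$\iota_{3n+1}$, using the contraction of $\iota_n$ backwards. The two factors
commute throughout, because $n+2<3n+1$.

At every moment Lemma \ref{bounded} applies, with the integer in its hypotheses
equal to $1$. The sets are
$$S_j=\{j\}\ \ (j<n),\qquad S_n=\{n,\dots,3n+3\},\qquad S_j=\{3j+1\}\ \ (j>n).$$
Run this deformation during $[1/(n+1),1/n]$, and take the identity at time $0$.
Each $g\in\Omega$ is fixed at all times close enough to $0$.

We have reached $\varphi^{(0)}$ at time $1$. For $n\geq1$, use the interval
$[2-1/n,\,2-1/(n+1)]$ to deform the $n$-th component $\iota_{3n+1}$ to the trivial
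homomorphism, by Lemma \ref{oneslot}. The earlier components are already trivial,
and the later ones are still $\iota_{3j+1}$. So Lemma \ref{bounded} applies, with
$S_j=\{3j+1,3j+2,3j+3\}$. At time $2$ take $\varepsilon(\cdot)1$. Each
$g\in\Omega$ is sent to $1$ at all times close enough to $2$.

The resulting path of endomorphisms is continuous on $\C\Omega$. Endomorphisms are
contractive, so it is point-norm continuous on $H_c$. Reversing and rescaling the
parameter gives $\Psi_t$.

Finally, send $a\in H_c$ to the function $t\mapsto(\Psi_t\otimes\id)\Delta(a)$.
Its endpoint values are $1\otimes a$ and $\Delta(a)$. This defines a
$*$-homomorphism $H_c\to H_c\join H_c$, which is equivariant by coassociativity.
\end{proof}

\end{document}
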